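# The window of vorticities that suppress the Benjamin–Feir instability in deep water

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Nguyen proved that a deep-water Stokes wave with constant vorticity $\gamma$ is modulationally unstable for $\gamma<2/\sqrt3$ and stable for $\gamma>2/\sqrt3$, provided its amplitude $\varepsilon$ is small depending on $\gamma$. We settle the critical case they left open: the wave is unstable at $\gamma=2/\sqrt3$. More generally, for each small amplitude we determine the stable vorticities in a half-line $\gamma\ge-\Gamma$. They form a *bounded* interval $[\gamma_1(\varepsilon),\gamma_2(\varepsilon))$, so modulational instability returns at large vorticity. No computer algebra is used.

## 1. Results

We consider two-dimensional waves on infinitely deep water with background current $-\gamma y\,\mathbf e_x$. Gravity and the wavenumber equal $1$. The linear speed $c_0>0$ satisfies $c_0-c_0^{-1}=\gamma$.

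The amplitude $\varepsilon$ is the first cosine coefficient of the elevation in the conformal variable. We write $\mathcal L_\mu$ for the linearized water-wave operator with Floquet exponent $\mu$; see (2.4). Negative $\mu$ gives the conjugate spectrum, so we take $\mu>0$.

A wave is **modulationally stable** if there are $r,\mu_0>0$ such that the spectrum of $\mathcal L_\mu$ in $|\lambda|<r$ is purely imaginary for $0<\mu<\mu_0$. It is **modulationally unstable** if, for all small $\mu>0$, there is an eigenvalue with positive real part that tends to $0$ with $\mu$. As in [CN], spectrum away from the origin is not considered.

### Previous results

For $\gamma=0$, instability was proved by Bridges and Mielke [BM] in finite depth and by Nguyen and Strauss [NS] in infinite depth. Berti, Maspero and Ventura obtained the figure-eight spectrum [BMV1] and proved instability at the critical depth [BMV2].

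The threshold $2/\sqrt3$ was predicted formally by Thomas, Kharif and Manna [TKM]. The best rigorous result I know for this problem is that of Chen and Nguyen [CN, Theorem 1.1]. For fixed $\gamma\ne0$, they describe the three eigenvalues near $0$ and obtain the first two terms of (1.1) below. They deduce instability for $\gamma<2/\sqrt3$ and stability for $\gamma>2/\sqrt3$ when $|\varepsilon|<\varepsilon_0(\gamma)$. They leave $\gamma=2/\sqrt3$ open, and their theorem gives no uniformity as $\gamma\to0$, $2/\sqrt3$ or $\infty$.

Without gravity, Blyth and Părău [BP] found instability by formal asymptotics and numerics.

### New results

**Theorem 1 (the stability window).** For every $\Gamma>0$ there is $\varepsilon_0>0$ with the following property. For $0<\varepsilon<\varepsilon_0$ and **every** $\gamma\in[-\Gamma,\infty)$, the Stokes wave of amplitude $\varepsilon$ exists. It is modulationally stable if
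$$\gamma_1(\varepsilon)\le\gamma<\gamma_2(\varepsilon),$$
and modulationally unstable otherwise. Here
$$\gamma_1(\varepsilon)=\frac2{\sqrt3}+\frac{268}{729\sqrt3}\,\varepsilon^2+O(\varepsilon^4),\qquad \gamma_2(\varepsilon)=2^{1/4}\varepsilon^{-1/2}\bigl(1+O(\varepsilon)\bigr).$$

**Theorem 2 (uniform description of the spectrum).** Let $\Gamma\ge2$. There are $r,\mu_0,\varepsilon_0>0$ and real-valued analytic functions $\mathsf c,\Delta$ of $(\mu,\varepsilon^2,\gamma)$ such that the following holds for $|\gamma|\le\Gamma$, $0<\varepsilon<\varepsilon_0$ and $0<\mu<\mu_0$.

The spectrum of $\mathcal L_\mu$ in $|\lambda|<r$ consists of
$$\lambda_\pm=i\mu\,\mathsf c\pm\frac\mu2\sqrt\Delta,\qquad \mathsf c=\frac{c_0^3}{c_0^2+1}+O(\mu^2+\varepsilon^2),$$
and at most two further eigenvalues, which are purely imaginary. Moreover,
$$\Delta=\frac{(3-c_0^2)(c_0^4+1)}{(c_0^2+1)^3}\varepsilon^2-\frac{4c_0^6}{(c_0^2+1)^6}\mu^2-\frac{\mu\varepsilon^2}{2c_0^2}+\Lambda(\gamma)\varepsilon^4+O\bigl((\mu+\varepsilon^2)^3\bigr),\tag{1.1}$$
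where $\Lambda(2/\sqrt3)=335/3888$.

If $\gamma\ge\gamma_1(\varepsilon)$, then $\Delta<0$ on $(0,\mu_0)$. If $\gamma<\gamma_1(\varepsilon)$, there is $\mu_*\in(0,\mu_0)$ such that $\Delta>0$ on $(0,\mu_*)$ and $\Delta<0$ on $(\mu_*,\mu_0)$.

**Corollary 3 (critical vorticity).** At $\gamma=2/\sqrt3$, all sufficiently small nontrivial Stokes waves are modulationally unstable. The unstable band ends at
$$\mu_*=\tfrac8{81}\bigl(3\sqrt{151}-32\bigr)\varepsilon^2+O(\varepsilon^4).$$
The eigenvalues $\lambda_\pm$ and their conjugates trace a figure eight of height comparable to $\varepsilon^2$ and width comparable to $\varepsilon^4$.

### Method and credit

We prove that the long-wave limit of the spectral problem is exactly the Hessian of an averaged action. That action can be computed to sixth order from three harmonics.

The averaged action is Whitham's idea [W]. Rigorous links between modulation theory and spectra are known for other equations; see [BNR]. The conformal variational principle goes back to Babenko and, with vorticity, to Constantin, Strauss and Vărvărucă [CSV]. The operator $\mathcal P$ below is Plotnikov's transformation. The term $\mu\varepsilon^2$ in (1.1) is the mean-flow effect found formally by Dysthe; see [GKS] for constant vorticity.

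## 2. Steady waves and the linearized operator

Functions are $2\pi$-periodic in $\xi$. We write $\langle f\rangle=\Pi_0f$ for the mean and $(f_1,f_2)=\langle f_1\bar f_2\rangle$. Set
$$D=-i\partial_\xi,\qquad D_\mu=D+\mu,\qquad K=|D|,\qquad \mathcal H=-i\operatorname{sgn}D,\qquad \operatorname{sgn}0=0.$$

We work with general gravity $g$ and vorticity $\omega$. Dividing velocities by $c_0$ divides eigenvalues by $c_0$ and turns the original problem into the one with
$$g=c_0^{-2},\qquad\omega=1-g.\tag{2.1}$$
The linear speed is then $1$. The range $\gamma\ge-\Gamma$ becomes $0<g\le g_{\max}$, and the critical value becomes $g=1/3$. All constructions in §§2–5 are analytic and uniform on the **closed** interval $[0,g_{\max}]$. Partial derivatives in $g$ are taken at fixed $\omega$, before imposing (2.1).

Parametrize a surface of wavelength $2\pi\ell$ conformally by $z=x+iy$, where $x=\ell\xi+\mathcal Hy$. Here $y$ is real, even and small in $H^2$, and $\ell$ is near $1$. For a speed $c$, put
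$$C=c+\omega y,\quad m=cy+\tfrac\omega2y^2,\quad Y=V-iB=\frac{Km+im'}{z'},\quad p=\frac{Cx'-Km}{|z'|^2}.$$
Since $m'=Cy'$, we have $C-Y=p\bar z'$, that is,
$$C-V=px',\qquad B=-py'.\tag{2.2}$$
Thus $(V,B)$ is the trace of the irrotational velocity, with complex potential $\mathcal Hm+im$, that makes the surface a streamline in the moving frame. The surface is a steady wave exactly when Bernoulli's law holds:
$$F:=\tfrac12p^2|z'|^2+gy-\tfrac12c^2\equiv P\quad\text{for a constant }P.\tag{2.3}$$

For a steady wave with $\ell=1$, let $a=(g-pB')/x'$. In the good unknown and the conformal variable, the linearized operator is
$$\mathcal L_\mu=\begin{pmatrix}iD_\mu\,p&|D_\mu|\\-a&ipD_\mu-i\omega\operatorname{sgn}D_\mu\end{pmatrix}:(H^1)^2\to(L^2)^2,\qquad0<\mu<\tfrac12.\tag{2.4}$$
This standard form is derived in [CN, §2.3], following [NS], and is all that we use from those papers.

The operator $\mathcal L_\mu-\lambda$ is a compact perturbation of an invertible triangular operator. Hence the spectrum consists of eigenvalues, and elliptic regularity applies to the eigenfunctions. The operator in [CN, Theorem 1.1] is conjugate to (2.4) by Fourier multipliers and has the same eigenvalues.

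Define
$$U(y)=\frac{g+c\omega}2y^2+\frac{\omega^2}6y^3,\qquad S(y;\ell,c)=\tfrac12\langle mKm\rangle-\langle U(y)x'\rangle,\qquad M=\langle yx'\rangle,$$
$$\mathcal Ph=x'h-y'\mathcal Hh,\qquad \tilde a=a+\omega p,\qquad A=\tilde a-pKp.$$
For small waves, $\mathcal P$ is close to the identity and preserves parity.

**Lemma 4.** We have
$$d_yS[h]=-\langle F\,\mathcal Ph\rangle,\qquad d_yM[h]=\langle\mathcal Ph\rangle,\qquad \mathcal HB=-V.\tag{2.5}$$
At a steady wave with $\ell=1$,
$$\tilde ay'=pV',\quad Ay'=0,\quad d_yF[h]=A\mathcal Ph,\quad F_c=p-c,\quad F_\ell=pV.\tag{2.6}$$

*Proof.* The $H^1$ functions with only nonpositive frequencies form an algebra on which the mean is multiplicative. Any element $f_1+if_2$ with $f_1,f_2$ real satisfies $f_1-\langle f_1\rangle=\mathcal Hf_2$. The algebra contains $z'$, $1/z'$, $Y$ and $Z=\mathcal Hh+ih$, and $\langle Y\rangle=0$. In particular $\mathcal HB=-V$. Also
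$$\mathcal Ph=\operatorname{Im}(\bar z'Z),\qquad p\,\mathcal Ph=Ch-\operatorname{Im}(YZ).\tag{2.7}$$

Integration by parts gives the formula for $d_yM$, and
$$d_yS[h]=\langle ChKm\rangle-\langle U'(y)\mathcal Ph\rangle.$$
Now $U'-F=\frac12(C^2-p^2|z'|^2)$, and
$$(C^2-p^2|z'|^2)\bar z'=C^2\bar z'-(C-Y)^2z'=2CKm-Y^2z'.$$
Since $\langle Y^2z'Z\rangle=0$, we obtain $\langle(U'-F)\mathcal Ph\rangle=\langle ChKm\rangle$. This proves (2.5).

By (2.2), $F'=x'(\tilde ay'-pV')$. At a steady wave this gives $\tilde ay'=pV'$, and then $Ay'=pV'+pKB=0$.

Direct differentiation of (2.3) gives $F_c$, $F_\ell$ and
$$d_yF[h]=gh+p\,[\omega x'h-K(Ch)+VKh+Bh'].$$
By (2.7), $K(p\mathcal Ph)=K(Ch)-(V\mathcal Hh+Bh)'$. Therefore
$$d_yF[h]+pK(p\mathcal Ph)=(g-pB'+\omega px')h-pV'\mathcal Hh=\tilde a\,\mathcal Ph.\qquad\square$$

Thus steady waves are exactly the critical points of $S$ at fixed $M$.

## 3. The reduced action

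For a constant $b$, Taylor expansion of $U$ gives
$$S(y+b;\ell,c)=S(y;\ell,c+\omega b)-\ell U(b)-U'(b)M(y).\tag{3.1}$$
A vertical translation, with the corresponding change of speed, does not change $p$ or $a$. We may therefore normalize our waves by $M=0$.

Use coordinates $(w,M,\ell,c)$, where $w$ is even with mean zero and
$$y=M/\ell+\ell(w-\nu),\qquad\nu=\langle wKw\rangle.\tag{3.2}$$
With $k=1/\ell$ and $b=kM$, (3.1) and scaling give
$$kS=k^{-3}\,\mathcal W\bigl(w;k(c+\omega b),kg\bigr)-U(b).\tag{3.3}$$
Here $\mathcal W(w;c,g):=S(w-\nu;1,c)$. Using (3.1) again,
$$\begin{aligned}\mathcal W={}&\frac{c^2}2\nu-\frac{g+c\omega}2\langle w^2\rangle-\frac g2\langle w^2Kw\rangle+\frac{g-c\omega}2\nu^2\\&+\omega^2\Bigl[\tfrac18\langle w^2K(w^2)\rangle-\tfrac16\langle w^3(1+Kw)\rangle+\tfrac12\nu\langle w^2\rangle+\tfrac16\nu^3\Bigr].\end{aligned}$$

The gradient of $\mathcal W$ is a polynomial map $H^6\to H^5$. Its linear part acts on $\cos j\xi$ by
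$$d_j=jc^2-g-c\omega,$$
which equals $j-1$ when $c=1$ and (2.1) holds. Write
$$w=\varepsilon\cos\xi+\sum_{j\ge2}w_j\cos j\xi,\qquad n=\varepsilon^2/2.$$
The analytic implicit function theorem solves the equations for the modes $j\ge2$, uniformly for $(c,g,\omega)$ near the segment $\{(1,g,1-g):0\le g\le g_{\max}\}$. Let $W(n,c,g)$ be the resulting value of $\mathcal W$. It is analytic in $n$, because translation by $\pi$ changes $\varepsilon$ to $-\varepsilon$.

**Lemma 5.** Put $\alpha_2=g+\omega^2/4$ and $\alpha_3=3g/2+\omega^2/4$. Then
$$W=\tfrac12d_1n+q_2n^2+q_3n^3+O(n^4),$$
where
$$q_2=\frac{g-c\omega}2+\frac{3\omega^2}8-\frac{\alpha_2^2}{d_2},\qquad q_3=\frac{4\alpha_2^2}{d_2^2}\Bigl(g-c\omega+\frac{\omega^2}2-\frac{2\alpha_3^2}{d_3}\Bigr)+\frac{\omega^2}6.$$

*Proof.* By induction, the coefficient of $\varepsilon^j$ in $w$ is a trigonometric polynomial of degree at most $j$. In a nonzero average involving a frequency of modulus at least $4$, the moduli of the frequencies sum to at least $8$. So the modes $j\ge4$ contribute $O(\varepsilon^8)$. Modulo $O(\varepsilon^8)$,
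$$\begin{aligned}\nu&=n+w_2^2+\tfrac32w_3^2,&\langle w^2\rangle&=n+\tfrac12w_2^2+\tfrac12w_3^2,\\
\langle w^3\rangle&=\tfrac32nw_2+\tfrac32\varepsilon w_2w_3,&\langle w^2Kw\rangle&=2nw_2+3\varepsilon w_2w_3,\\
\langle w^2K(w^2)\rangle&=n^2+4nw_2^2+\varepsilon^3w_3,\quad&\langle w^3Kw\rangle&=\tfrac32n^2+\tfrac92nw_2^2+\tfrac34\varepsilon^3w_3.\end{aligned}$$
To the same order,
$$\begin{aligned}\mathcal W={}&\tfrac12d_1n+\Bigl(\frac{g-c\omega}2+\frac{3\omega^2}8\Bigr)n^2+\frac{\omega^2}6n^3+\frac{d_2}4w_2^2-\alpha_2nw_2\\&+\Bigl(g-c\omega+\frac{\omega^2}2\Bigr)nw_2^2+\frac{d_3}4w_3^2-\alpha_3\varepsilon w_2w_3.\end{aligned}$$
Stationarity gives $w_2=2\alpha_2n/d_2+O(\varepsilon^4)$ and $w_3=2\alpha_3\varepsilon w_2/d_3+O(\varepsilon^5)$. These errors change the value by $O(\varepsilon^8)$. Substitution proves the lemma. $\square$

Now impose (2.1), and set
$$\theta=1+g,\qquad s_0=g/\theta,\qquad X=\theta(s-s_0),$$
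where $s$ will be the speed of a modulation. Note that $g+\omega s_0=2s_0$. In the expansions below, $q_2,q_3$ and their derivatives are evaluated at $c=1$. In particular,
$$q_2=-\tfrac1{16}(3+4g^3+g^4).$$

The remaining equation is $W_n=0$. Since $\partial_cd_1=\theta\ge1$ at $c=1$, it has a unique analytic solution
$$c=1-4q_2n/\theta+O(n^2).\tag{3.4}$$
This constructs the Stokes waves uniformly for $0\le g\le g_{\max}$. By local uniqueness they are the waves of [CN], up to vertical translation. The amplitude used there is $\varepsilon+O(\varepsilon^3)$, which changes none of the explicit coefficients in (1.1).

For such a wave define
$$\mathcal F(\kappa,\beta,w)=(1+\kappa)^{-3}\,\mathcal W\bigl(w;\,c+s\kappa+\omega(1+\kappa)\beta,\,(1+\kappa)g\bigr)-\tfrac12(g+\omega s)\beta^2.$$
Let $d^2\mathcal F$ be its Hessian at the wave, with $\kappa=\beta=0$. Taking the critical value of this quadratic form over the modes $j\ge2$ amounts to replacing $\mathcal W$ by $W$. Since $W_n=0$, we may use $n$ as a coordinate when $\varepsilon\neq0$. The result is the symmetric matrix $H(s)$, in the variables $(\kappa,\beta,\dot n)$, with entries
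$$\begin{aligned}
H_{11}&=12W-6(sW_c+gW_g)+s^2W_{cc}+2sgW_{cg}+g^2W_{gg}&&=n(s^2-3X)+O(n^2),\\
H_{12}&=\omega(-2W_c+sW_{cc}+gW_{cg})&&=\omega n(s-\theta)+O(n^2),\\
H_{13}&=sW_{cn}+gW_{gn}&&=X/2+O(n),\\
H_{22}&=\omega^2W_{cc}-g-\omega s&&=-g-\omega s+\omega^2n+O(n^2),\\
H_{23}&=\omega W_{cn}&&=\omega\theta/2+O(n),\\
H_{33}&=W_{nn}&&=2q_2+O(n).
\end{aligned}\tag{3.5}$$
The expansions hold for bounded $s$, and use $W=-q_2n^2+O(n^3)$ on the branch. The determinant
$$\det H=H_{11}(H_{22}H_{33}-H_{23}^2)+2H_{12}H_{23}H_{13}-H_{33}H_{12}^2-H_{22}H_{13}^2\tag{3.6}$$
is a polynomial of degree at most three in $s$.

## 4. The long-wave limit of the spectral problem

Introduce an auxiliary parameter $\tau$ and the operator $T:H^3\to L^2$,
$$T(\sigma,\mu,\tau)=(\sigma-D_\mu p)(K+\mu\operatorname{sgn}D+\tau\Pi_0)(\sigma-pD_\mu)-D_\mu\tilde aD_\mu+\omega\sigma D_\mu.$$
For $\tau=\mu\in(0,\frac12)$, the middle factor of the first term is $|D_\mu|$.

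**Lemma 6.** For $0<\mu<\frac12$, $i\sigma$ is an eigenvalue of $\mathcal L_\mu$ if and only if $T(\sigma,\mu,\mu)$ has a nontrivial kernel.

*Proof.* Write the first component of an eigenvector as $D_\mu\chi$. The first row of the eigenvalue equation says that the second component is $i\operatorname{sgn}(D_\mu)(\sigma-pD_\mu)\chi$. Insert this into the second row and apply the invertible operator $D_\mu$. The result is $T\chi=0$, and each step is reversible. $\square$

The operator $T$ has the following properties.

* **(T1)** For real parameters it is real and symmetric in the basis $e^{ij\xi}$.
* **(T2)** The reflection $\xi\mapsto-\xi$ conjugates $T(\sigma,\mu,\tau)$ to $T(-\sigma,-\mu,\tau)$. Translation by $\pi$ changes $\varepsilon$ to $-\varepsilon$.
* **(T3)** $T(0,0,\tau)$ annihilates $1$ and $y$. Also $T(\sigma,0,0)1=0$.

The first two hold because $p,\tilde a$ are real and even, and $y(\xi+\pi;\varepsilon)=y(\xi;-\varepsilon)$. The third follows from $Ay'=0$ and $\langle py'\rangle=0$.

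Fix real $s,\kappa,\beta$ and a real odd $f\in H^3$. Put
$$\rho=c-s,\quad\phi=\kappa y+\beta,\quad u=\phi+f',\quad h=\mathcal P^{-1}u,\quad E=\rho\phi-pu.$$
Consider the variation
$$(\dot y,\dot\ell,\dot c)=(h,-\kappa,-\rho\kappa).\tag{4.1}$$
It has $\dot M=\langle u\rangle-\kappa\langle y\rangle=\beta$. Let $\dot w$ be the corresponding variation of $w$ in (3.2), and put $\Xi=(\kappa,\beta,\dot w)$.

**Lemma 7 (key identity).** For $\chi=\phi+i\mu f$ and real $\mu,\tau$,
$$\bigl(T(\mu\rho,\mu,\tau)\chi,\chi\bigr)=\mu^2\bigl(d^2\mathcal F[\Xi,\Xi]+\tau\langle E\rangle^2\bigr)+O(\mu^3).\tag{4.2}$$
Moreover,
$$d^2\mathcal F[\Xi,(0,1,0)]=\omega\langle E\rangle-g\beta.\tag{4.3}$$

*Proof.* **Step 1: expansion of the form.** The terms of order $1$ and $\mu$ vanish by (T1)–(T3). We have
$$D_\mu\chi=-i\kappa y'+\mu u+i\mu^2f,\qquad(\mu\rho-pD_\mu)\chi=-i\kappa B+\mu E+i\mu^2(\rho-p)f.$$
Using $\mathcal HB=-V$ and $\tilde ay'=pV'$, the three terms of $T$ contribute at order $\mu^2$, respectively,
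$$\langle EKE\rangle+2\kappa\langle V'(\rho-p)f\rangle-2\kappa\langle VE\rangle+\tau\langle E\rangle^2,$$
$$-\langle\tilde au^2\rangle+2\kappa\langle pV'f\rangle,\qquad\text{and}\qquad\omega\rho\langle2u\phi-\phi^2\rangle.$$
Since $\langle V'f\rangle=-\langle V(u-\phi)\rangle$, their sum is $\mathcal Q+\tau\langle E\rangle^2$, where
$$\mathcal Q=\langle EKE\rangle-\langle\tilde au^2\rangle+2\kappa\langle(p-\rho)Vu\rangle+\omega\rho\langle2u\phi-\phi^2\rangle.$$
Expand $E$, and use $pKy=c+\omega y-V-p$ and $\langle u\rangle=\langle\phi\rangle$. This gives
$$\mathcal Q=-\langle uAu\rangle+2\kappa\bigl\langle u\,[\rho(p-c)+pV]\bigr\rangle+\kappa^2\bigl(\rho^2\langle yKy\rangle-\omega\rho\langle y^2\rangle\bigr)+\omega\rho\beta^2.\tag{4.4}$$

**Step 2: comparison with the action.** Let $\hat S=S+PM$, with $P$ the Bernoulli constant of the wave. By Lemma 4, $d_y\hat S[h]=-\langle(F-P)\mathcal Ph\rangle$. Also
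$$\hat S_{cc}=\langle yKy\rangle,\qquad\hat S_{c\ell}=-\tfrac\omega2\langle y^2\rangle,\qquad\hat S_{\ell\ell}=0.$$
By (2.6) and (4.4), $\mathcal Q-\omega\rho\beta^2$ is therefore the second variation of $\hat S$ in the direction (4.1).

Since $d_y\hat S=0$ at the wave, we may compute this second variation in the coordinates $(w,M,\ell,c)$. There $PM$ is linear and drops out. For any function $S$ of a vector variable $\mathbf q$,
$$d^2S[\dot{\mathbf q},\dot{\mathbf q}]=\frac{d^2}{dt^2}\Big|_{t=0}(1+t\kappa)\,S\Bigl(\mathbf q+\frac{t\,\dot{\mathbf q}}{1+t\kappa}\Bigr).$$
Along this path $k=1+t\kappa$, $b=t\beta$, and $k$ times the speed equals $c+ts\kappa$. Now use (3.3), $d_w\mathcal W=0$, and $\omega\rho-U''(0)=-(g+\omega s)$. We obtain $\mathcal Q=d^2\mathcal F[\Xi,\Xi]$, which proves (4.2).

**Step 3: proof of (4.3).** The vector $(0,1,0)$ corresponds to $h=1$, $\kappa=0$. Since $U'=gy+\omega m$, we have for all $(y,\ell,c)$
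$$d_y\hat S[1]=-gM+\ell\,(P-\omega\langle m\rangle).$$
At the wave $M=0$, so $P=\omega\langle m\rangle$. Differentiate in the direction (4.1) and add $\omega\rho\beta$:
$$d^2\mathcal F[\Xi,(0,1,0)]=-g\beta+\omega\bigl(\rho\langle\phi\rangle-\langle Ch\rangle\bigr).$$
Finally, $\langle Ch\rangle=\langle pu\rangle$ by (2.7). $\square$

## 5. Reduction to one scalar equation

**Proposition 8.** For small $\sigma,\mu,\tau,n$, bounded complex $s$, and $0\le g\le g_{\max}$, there are functions $\mathcal E(\sigma,\mu)$ and $\Phi(s,\mu,\tau)$ with the following properties. They are jointly analytic in their arguments and in $(n,g)$, and real for real arguments.

1. For $\mu>0$, the zeros of $\mathcal E$ are exactly the small $\sigma$ with $i\sigma\in\operatorname{spec}\mathcal L_\mu$.
2. $\Phi$ is even in $\mu$, and $\mathcal E(\mu(c-s),\mu)=\mu^3\Phi(s,\mu,\mu)$.
3. At $n=0$,
$$\mathcal E(\sigma,0)=\tfrac14\sigma^3(\sigma+\omega)(\sigma^2-\theta^2),\tag{5.1}$$
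$$\Phi=\tfrac14(1-\mu^2)(g+\omega s-\tau s^2)(X^2-\mu^2s^4).\tag{5.2}$$
4. At $\mu=\tau=0$,
$$\Phi=\det H,\qquad\omega^2\Phi_\tau=(H_{22}+2g)\det H+g^2(H_{11}H_{33}-H_{13}^2).\tag{5.3}$$

*Proof.* **Construction.** Define a linear map $\Theta$ as follows. It sends $\cos\xi$ to $y/\varepsilon$, and fixes $1$ and $\cos j\xi$ for $j\ge2$. On odd functions,
$$\Theta\chi=D^{-1}\mathcal P\bigl(D\chi-2\langle D\chi\,Kw\rangle\bigr).$$
The function to which $D^{-1}$ is applied has mean zero, and we take the mean-zero primitive. The map $\Theta$ is analytic in $\varepsilon$ and equals $I+O(\varepsilon)$ on $L^2$ and $H^3$. The operator $\tilde T=\Theta^*T\Theta$ still satisfies (T1) and (T2).

Let $\Pi$ project onto the modes $|j|\ge2$. At $\varepsilon=\sigma=\mu=0$, the block $\Pi\tilde T\Pi$ has symbol $|j|^3-j^2$. It is thus invertible for small parameters. With $(e_1,e_2,e_3)=(\cos\xi,1,i\sin\xi)$, define the Schur complement
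$$R_{jk}=\Bigl(\bigl[\tilde T-\tilde T\Pi(\Pi\tilde T\Pi)^{-1}\Pi\tilde T\bigr]e_k,\,e_j\Bigr).$$
Then $T$ has a kernel exactly when $\det R=0$. The matrix $R$ is real symmetric for real parameters, and $\det R$ is even in $\varepsilon$.

By (T3), the second column of $R$ vanishes at $\mu=\tau=0$. Hence
$$\mathcal E=\mu^{-1}\det R(\sigma,\mu,\mu)$$
is analytic, and Lemma 6 gives part 1.

Now put $\sigma=\mu(c-s)$. By (T2), $R_{13}$ and $R_{23}$ are odd in $\mu$, while $R_{11},R_{12},R_{22},R_{33}$ are even. By (T3), $R_{11},R_{12},R_{22}$ vanish at $\mu=0$. Therefore
$$N=\operatorname{diag}(\mu^{-1},\mu^{-1},1)\,R\,\operatorname{diag}(\mu^{-1},\mu^{-1},1)$$
is analytic and even in $\mu$. Setting $\Phi=\det N$ gives part 2.

**Part 3.** At $\varepsilon=0$ we have $c=p=\tilde a=1$. So $T$ is a multiplier with symbol $T_j$, and $\det R=\frac14T_0T_1T_{-1}$. Here
$$T_0=\tau(\sigma-\mu)^2-\mu^2+\omega\sigma\mu,\qquad T_{\pm1}\big|_{\mu=0}=\sigma(\sigma\mp\theta).$$
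This gives (5.1). For $\sigma=\mu(1-s)$,
$$T_0=\mu^2(\tau s^2-g-\omega s),\qquad T_{\pm1}=\pm\mu(1\pm\mu)(X\pm\mu s^2).$$
This gives (5.2).

**Part 4.** By analyticity we may take the parameters real and $\varepsilon\ne0$. For $\mathbf t\in\mathbb R^3$, the number $\mathbf t^TN\mathbf t$ is the critical value of
$$\mu^{-2}(T\chi,\chi),\qquad\chi=\Theta\bigl(t_1e_1+t_2e_2+\mu(t_3e_3+\zeta)\bigr),$$
over $\zeta\in\operatorname{Ran}\Pi$ with real Fourier coefficients. By (T1)–(T3), this quadratic form is polynomial in $\mu$. Its $\zeta$-block is invertible, so the same description of $N$ holds at $\mu=0$.

At $\mu=0$, (T2) shows that the even part of $\zeta$ decouples. It therefore vanishes at the critical point. Lemma 7 now applies with
$$\kappa=t_1/\varepsilon,\qquad\beta=t_2,\qquad if=\Theta(t_3e_3+\zeta).$$
By (3.2) and the definition of $\Theta$,
$$\dot w=t_3\cos\xi+D\zeta+(\text{terms linear in }t_1,t_2).$$
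Thus varying $\zeta$ is the same as varying the high modes of $\dot w$. Since $\dot n=\varepsilon\dot\varepsilon$, the map $\mathbf t\mapsto\mathbf x=(\kappa,\beta,\dot n)$ is triangular with diagonal $(\varepsilon^{-1},1,\varepsilon)$. Its determinant is $1$.

By (4.2), in the coordinates $\mathbf x$ the form $N|_{\mu=0}$ has matrix
$$H+\tau vv^T+O(\tau^2),$$
where $v\cdot\mathbf x$ is the value of $\langle E\rangle$ at the critical point for $\tau=0$. Hence $\Phi=\det H$ and $\Phi_\tau=v^T(\operatorname{adj}H)v$ at $\tau=0$. By (4.3), $\omega v=(H+gI)(0,1,0)^T$. This proves (5.3). $\square$

## 6. Proof of Theorem 2 and Corollary 3

Here $g$ ranges over a compact subinterval of $(0,\infty)$.

By (5.2), $s_0$ is a zero of $\Phi$ of order exactly two at $n=\mu=\tau=0$. Weierstrass preparation gives, near $s_0$ and uniformly in $g$,
$$\Phi=\mathcal U\cdot\bigl((s-\bar s)^2+\mathcal D\bigr),\qquad\mathcal U\ne0.\tag{6.1}$$
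The functions $\bar s$ and $\mathcal D$ are real, analytic in $(\mu,\tau,n,g)$, and even in $\mu$. Put $\tau=\mu$ and return to the original time scale. The roots $s_\pm=\bar s\pm i\sqrt{\mathcal D}$ then give the eigenvalues $\lambda_\pm$, with
$$\mathsf c=c_0(c-\bar s),\qquad\Delta=4\mathcal D/g.\tag{6.2}$$

### Step 1: the other eigenvalues

By compactness it suffices to work near each fixed value of $g$, and then take the smallest of finitely many radii.

Near a value with $\omega\ne0$, (5.1) and Rouché's theorem give three zeros of $\mathcal E$ in a small fixed disc. Two are $\mu(c-s_\pm)$, which are real or complex conjugate. The third is therefore real.

Near $\omega=0$ there are four zeros in a small fixed disc $|\sigma|<r$, and $\mathcal E(\pm r,\mu)<0$ by (5.1). Fix a small $\delta>0$. For small parameters, $|s_\pm-s_0|<\delta$, and (5.2) gives $\mathcal E>0$ at both points $\sigma=\mu(c-s_0\pm\delta)$. So there is a real zero on each side of the interval between these points. These are the two remaining zeros.

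### Step 2: the terms $\mu^2$, $n$ and $\tau n$

At $n=0$, the roots $s_\pm$ solve $X^2=\mu^2s^4$ and do not depend on $\tau$. Together with evenness in $\mu$, this gives $\bar s=s_0+O(\mu^2+n)$ and
$$\mathcal D=-\frac{s_0^4}{\theta^2}\mu^2+\mathcal D_1n+\mathcal D_2\tau n+\mathcal D_3n^2+O\bigl((|\mu|+|\tau|+n)^3\bigr).\tag{6.3}$$

Set
$$\mathsf e=2q_2+\frac{\omega^2\theta^2}{8s_0}=\frac{(1-3g)(1+g)(1+g^2)}{8g}.$$
At $s=s_0$, (3.5) gives
$$\det H=-2s_0^3\mathsf e\,n+O(n^2),\qquad H_{11}H_{33}-H_{13}^2=2q_2s_0^2n+O(n^2).$$
Insert these into (5.3) and use $g-2s_0=-\omega s_0$. At $s=s_0$ and $n=\mu=0$ we obtain
$$\Phi_n=-2s_0^3\mathsf e+\tau\bigl(s_0^4\mathsf e-\tfrac18g^2\theta^2s_0\bigr)+O(\tau^2).$$
This holds for $\omega\ne0$, and hence for $\omega=0$ by continuity. By (5.2) and (6.1), the same quantity equals
$$\tfrac14\theta^2(2s_0-\tau s_0^2)(\mathcal D_1+\tau\mathcal D_2)+O(\tau^2).$$
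Consequently,
$$\mathcal D_1=\frac{g(3g-1)(1+g^2)}{2(1+g)^3},\qquad\mathcal D_2=-\frac{g^2}4.\tag{6.4}$$

### Step 3: the term $n^2$ at the critical vorticity

Take $g=\frac13$ and $\omega=\frac23$. Then $s_0=\frac14$, $\alpha_2=\frac49$ and $\alpha_3=\frac{11}{18}$. Lemma 5 gives
$$q_2=-\tfrac{16}{81},\qquad\partial_cq_2=\tfrac{79}{243},\qquad\partial_gq_2=-\tfrac{95}{162},\qquad q_3=-\tfrac{2026}{6561}.$$
By (3.4), $c=1+\frac{16}{27}n+O(n^2)$. Hence, modulo $O(n^2)$,
$$W_{cn}=\tfrac23+\tfrac{302}{243}n,\qquad W_{gn}=-\tfrac12-\tfrac{95}{81}n,\qquad W_{nn}=-\tfrac{32}{81}-\tfrac{9628}{6561}n.$$

Put $s=\frac14+nt$ with $t$ bounded and complex. Modulo $O(n^2)$, (3.5) becomes
$$H_{11}=\tfrac1{16}n,\qquad H_{12}=-\tfrac{13}{18}n,\qquad H_{13}=\bigl(\tfrac23t-\tfrac{13}{162}\bigr)n,$$
$$H_{22}=-\tfrac12+\bigl(\tfrac49-\tfrac23t\bigr)n,\qquad H_{23}=\tfrac49+\tfrac{604}{729}n,\qquad H_{33}=-\tfrac{32}{81}-\tfrac{9628}{6561}n.$$
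In particular,
$$H_{22}H_{33}-H_{23}^2=\bigl(\tfrac{64}{243}t-\tfrac{130}{729}\bigr)n+O(n^2).$$
The last three terms of (3.6) sum to $\frac12(H_{13}+\frac89H_{12})^2+O(n^3)$. Therefore
$$\begin{aligned}n^{-2}\det H&=\tfrac29\bigl(t-\tfrac{13}{12}\bigr)^2+\tfrac4{243}t-\tfrac{65}{5832}+O(n)\\&=\tfrac29\Bigl[\bigl(t-\tfrac{113}{108}\bigr)^2+\tfrac{335}{11664}\Bigr]+O(n).\end{aligned}$$
At $\mu=\tau=0$ the two roots are thus
$$s_\pm=\frac14+\frac{113\pm i\sqrt{335}}{108}\,n+O(n^2),$$
so $\mathcal D_3=335/11664$ at $g=\frac13$. Substituting $n=\varepsilon^2/2$, $\tau=\mu$ and $g=c_0^{-2}$ in (6.2)–(6.4) proves (1.1), with $\Lambda(2/\sqrt3)=335/3888$.

### Step 4: the sign of $\Delta$

The remainder in (1.1) is analytic. Hence, for small $\mu>0$ and $\varepsilon$,
$$\partial_\mu\Delta=-\frac{8c_0^6}{(c_0^2+1)^6}\mu-\frac{\varepsilon^2}{2c_0^2}+O\bigl((\mu+\varepsilon^2)^2\bigr)<0.$$
After fixing $\mu_0$ and decreasing $\varepsilon_0$, we also have $\Delta<0$ at $\mu=\mu_0$. So there is an unstable band exactly when $\Delta|_{\mu=0}>0$, and it has the form $(0,\mu_*)$.

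The function $\varepsilon^{-2}\Delta|_{\mu=0}$ is analytic in $(\varepsilon^2,\gamma)$. At $\varepsilon=0$ its only zero is $\gamma=2/\sqrt3$, where its $\gamma$-derivative is $-15\sqrt3/64$. By the implicit function theorem and compactness, for small $\varepsilon$ it has exactly one zero $\gamma_1(\varepsilon)$ in $[-\Gamma,\Gamma]$. It is positive to the left of this zero and negative to the right. Moreover,
$$\gamma_1-\frac2{\sqrt3}=\frac{335}{3888}\cdot\frac{64}{15\sqrt3}\,\varepsilon^2+O(\varepsilon^4)=\frac{268}{729\sqrt3}\,\varepsilon^2+O(\varepsilon^4).$$
This proves Theorem 2. $\square$

**Proof of Corollary 3.** At $\gamma=2/\sqrt3$ and $\mu=t\varepsilon^2$ with $t$ bounded,
$$\Delta=\varepsilon^4\Bigl(\frac{335}{3888}-\frac t6-\frac{27}{1024}t^2+O(\varepsilon^2)\Bigr).$$
The positive root of the quadratic is $\frac8{81}(3\sqrt{151}-32)$, and it is simple. This gives $\mu_*$.

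On $[0,\mu_*]$, the imaginary part $\mu\mathsf c$ of $\lambda_\pm$ increases strictly, and the real parts $\pm\frac\mu2\sqrt\Delta$ vanish only at the endpoints. So $\lambda_\pm$ trace a simple loop of the stated size. Its complex conjugate is the other loop. $\square$

## 7. Large vorticity: proof of Theorem 1

Theorem 2 handles $g$ in any compact subinterval of $(0,\infty)$. It remains to treat a fixed small rectangle $0<g\le g_0$, $0<n\le n_0$, with no relation assumed between $g$ and $n$.

In this rectangle $\omega$ is close to $1$, so by (5.1) the function $\mathcal E$ has exactly three zeros in a fixed disc. Proposition 8 then gives two criteria.

* If $\det H$ has three distinct real roots, they continue to real roots of $\Phi(s,\mu,\mu)$ for small $\mu$. These account for all three zeros of $\mathcal E$, so the wave is stable.
* If $\det H$ has a nonreal conjugate pair of roots, the pair persists for small $\mu$, so the wave is unstable.

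Give $s$ and $g$ weight $1$, and $n$ weight $2$. Write $O_j$ for a convergent series whose terms have weight at least $j$. From (3.5),
$$\begin{aligned}H_{11}&=-3n(s-g)+O_4,&H_{12}&=-n+O_3,&H_{13}&=\tfrac12(s-g)+O_2,\\H_{22}&=-(s+g)+O_2,&H_{23}&=\tfrac12+O_1,&H_{33}&=-\tfrac38+O_1.\end{aligned}\tag{7.1}$$
By (3.6),
$$\det H=\tfrac14(s-g)(s^2-g^2+n)+O_4.\tag{7.2}$$
In particular, $\det H$ is a cubic in $s$ with positive leading coefficient.

### The region $g\ge2\sqrt n$

By (7.2),
$$\det H(0)=\tfrac14g(g^2-n)+O(g^4)>0.$$
Next take $s=s_0>0$, and let $o(1)$ refer to $(g,n)\to0$. Since $12W=(\frac94+o(1))n^2$, the exact formulas in (3.5) give
$$H_{11}=ns_0^2+\bigl(\tfrac94+o(1)\bigr)n^2,\qquad H_{12}=-(1+o(1))n,\qquad H_{13}=O(gn).$$
Hence
$$\det H(s_0)=-\bigl(\tfrac14+o(1)\bigr)ns_0^2-\bigl(\tfrac3{16}+o(1)\bigr)n^2<0.$$
The cubic has signs $-,+,-,+$ at $-\infty,0,s_0,+\infty$. It has three distinct real roots, so the wave is stable.

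### The region $g\le2\sqrt n$

Put $g=\varrho\sqrt n$ and $s=t\sqrt n$, with $0\le\varrho\le2$. Then
$$4n^{-3/2}\det H=(t-\varrho)(t^2-\varrho^2+1)+O(\sqrt n).\tag{7.3}$$
This is a cubic in $t$ whose coefficients are analytic in $(\varrho,\sqrt n)$. Its discriminant is $4(\varrho^2-1)+O(\sqrt n)$.

For small $n$, the discriminant therefore has exactly one zero $\varrho_2=1+O(\sqrt n)$ in $[0,2]$. For $\varrho>\varrho_2$ there are three distinct real roots, and the wave is stable. For $\varrho<\varrho_2$ there is a nonreal pair, and the wave is unstable.

### The endpoint $\varrho=\varrho_2$

Here the cubic (7.3) is close to $(t-1)t^2$. So $\det H$ has a real double root $s_*=o(\sqrt n)$, with $\Phi_{ss}(s_*,0,0)<0$. By (7.1), at this root
$$H_{11}=O(n^{3/2}),\qquad H_{13}^2=\bigl(\tfrac14+o(1)\bigr)n.$$
Formula (5.3) now gives
$$\omega^2\Phi_\tau(s_*,0,0)=g^2(H_{11}H_{33}-H_{13}^2)<0.$$
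Since $\Phi$ is even in its second argument,
$$\Phi(s,\mu,\mu)=\tfrac12\Phi_{ss}(s-s_*)^2+\Phi_\tau\mu+O\bigl(|s-s_*|^3+\mu|s-s_*|+\mu^2\bigr).$$
Its two roots near $s_*$ are
$$s=s_*\pm i\sqrt{2\mu\,\Phi_\tau/\Phi_{ss}}+O(\mu).$$
They are nonreal for small $\mu>0$, so the endpoint wave is unstable.

### Conclusion

In the small rectangle, the wave is stable exactly when
$$g>g_2:=\varrho_2\sqrt n=\frac{\varepsilon}{\sqrt2}\bigl(1+O(\varepsilon)\bigr),$$
and it is unstable otherwise. The function $\gamma=g^{-1/2}-g^{1/2}$ is decreasing, so this condition reads
$$\gamma<\gamma_2(\varepsilon):=g_2^{-1/2}-g_2^{1/2}=2^{1/4}\varepsilon^{-1/2}\bigl(1+O(\varepsilon)\bigr).$$
Combining this with Theorem 2 on $g_0\le g\le g_{\max}$ proves Theorem 1. $\square$
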